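\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\ty}{\nabla\mathrm{Y}}

\title{Thirty thousand minor minimal intrinsically knotted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C10, Secondary 57M15, 57K10}
\keywords{spatial graphs, intrinsically knotted, minor minimal, rational tangle}

\begin{document}

\begin{abstract}
We prove, without a computer, that there are at least 31,394 minor minimal intrinsically knotted graphs. We also show that there is one that is not $3$--apex.
\end{abstract}

\maketitle

\section*{Introduction}

A graph is \dfn{intrinsically knotted} (IK) if each of its tame embeddings in $S^3$ has a knotted cycle. The first example, $K_7$, is due to Conway and Gordon~\cite{CG}. An IK graph is \dfn{minor minimal} (MMIK) if none of its proper minors is IK. The MMIK graphs characterize intrinsic knotting, and by the Graph Minor Theorem~\cite{RS} they are finite in number. For \dfn{intrinsically linked} (IL) graphs the analogous list consists of the seven graphs of the Petersen family~\cite{RST}. For knots, even the order of magnitude is unknown.

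Goldberg, Mattman, and Naimi~\cite{GMN} raised the number of known MMIK graphs from 41 to 263, and further examples appear in \cite{FMMNN, KM}. The longest list so far, by Mattman and Pavelescu~\cite{MP}, has 3028 graphs. It was found by computer, and for many of its graphs minimality depends on unverified assumptions, including a positive answer to an open question of Foisy. We obtain more than ten times as many graphs, unconditionally.

\begin{theorem}\label{thmMain}
There are at least $31{,}394$ MMIK graphs.
\end{theorem}

The graphs in \cite{MP} have at most 19 vertices and 37 edges; some of ours have at least 25 vertices and 63 edges. A graph is \dfn{$n$--apex} if deleting at most $n$ vertices makes it planar. All the graphs in \cite{MP} are $3$--apex, and that paper repeats the question, from \cite{BM}, of whether every MMIK graph is. The answer is no.

\begin{theorem}\label{thmApex}
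There is a MMIK graph that is not $3$--apex.
\end{theorem}

We need a little notation and three known results. We write $G-e$ and $G/e$ for deletion and contraction of an edge, and list a cycle by its vertices, as in $(13u)$. Parallel edges are allowed, since they affect neither the IK nor the IL property. An \dfn{odd link} is a pair of disjoint cycles with odd linking number. A \dfn{panel} for a cycle is a disk it bounds whose interior misses the graph, and an embedding is \dfn{flat} if every cycle has a panel. The Petersen family includes $K_6$, $K_{3,3,1}$, $K_{4,4}-e$, and the graphs $G_7$ and $P_8$ obtained from $K_6$ and $K_{3,3,1}$ by one $\ty$ move. The graph $D_4$ is a $4$--cycle with every edge doubled.

\begin{lemma}\label{lemD4}\cite{F, TY}
If both pairs of opposite $2$--cycles in an embedding of $D_4$ are odd links, then the embedding has a knotted cycle.
\end{lemma}

\begin{lemma}\label{lemIL}\cite{CG, Sa, RST}
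The graphs of the Petersen family are minor minimal IL, and each of their embeddings has an odd link. A $1$--apex graph is not IL. A graph that is not IL has a flat embedding.
\end{lemma}

\begin{lemma}\label{lem3}\cite[Section 4]{MP}
Suppose $G_1$ and $G_2$ share exactly three vertices, and let $G_k^+$ be $G_k$ with a new vertex joined to those three. If neither $G_1^+$ nor $G_2^+$ is IK, then $G_1\cup G_2$ is not IK.
\end{lemma}

The last lemma is the argument used in \cite{MP} for $3$--cuts. In knotless embeddings of the $G_k^+$, remove a ball around the three new edges and glue the remaining balls. Every new cycle is a connected sum of two unknots.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|} \hline
Family & Labeled cores & MMIK graphs (at least) \\ \hline\hline
Star & 389,017 & 16,210 \\ \hline
Chain & 364,416 & 15,184 \\ \hline
\end{tabular}
\caption{The two families that give Theorem~\ref{thmMain}.}\label{tblMain}
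\end{center}
\end{table}

Table~\ref{tblMain} summarizes the count. The closest precedent for our construction is Foisy's 13--vertex graph~\cite{F2}, where links forced in two different parts of a graph combine into a knotted $D_4$. Our graphs contain a large $K_{4,n}$, and a knotless embedding would single out one of the three ways of pairing its four vertices. We attach three ``blocks,'' each of which excludes one pairing and permits the other two. The blocks can be chosen almost independently, so a short list of them gives many graphs.

Section~\ref{secPorts} develops the gluing tools. Sections~\ref{secCycle} and \ref{secNet} describe two families of blocks, and Section~\ref{secStar} assembles them to prove Theorem~\ref{thmMain}. One more block, in Section~\ref{secB}, gives Theorem~\ref{thmApex}.

Unlike \cite{GMN, MP}, we do not give complete edge lists. Each of our MMIK graphs is an explicit ``core'' together with what survives of an explicit set of auxiliary vertices. We tell the graphs apart without deciding what survives.

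\begin{ques}
Which auxiliary vertices and edges does a given core need?
\end{ques}

\begin{ques}
Is every MMIK graph $4$--apex?
\end{ques}

\section{Ports and Crosses}\label{secPorts}

A \dfn{port} is a set of four vertices, its \dfn{terminals}, labeled $1,2,3,4$. A \dfn{type} is one of the pairings $12|34$, $13|24$, $14|23$. A \dfn{piece} is a graph with a list of ports, which may overlap or coincide. A \dfn{hub} on a port is a new vertex joined to its four terminals, and a \dfn{cross} consists of two hubs and their eight edges.

An embedded cross is \dfn{standard} if it lies in a ball that can be identified with a round ball so that the terminals are equally spaced on the equator, the hubs are on the axis above and below the center, and the edges are straight. The ball may meet the rest of the graph, and the balls of other crosses, only in terminals. The type of the cross is the one that pairs opposite terminals. A piece \dfn{admits} the type $\sigma$ if, with a cross added on each port, it has a knotless embedding in which all these crosses are standard of type $\sigma$.

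A \dfn{strand} of a cycle is a maximal subpath contained in a given cross. We always push the interiors of strands off the boundary of the ball. A single strand in a standard cross is an unknotted arc. Two strands form a rational tangle~\cite{C}, of slope $0$ or $\infty$ if they join consecutive terminals and of slope $\pm1$ if they join opposite ones. All four slopes occur.

Our first lemma is the theorem of \cite{BBFFHL, OT} that $2$--apex graphs are not IK, with the crosses recorded.

\begin{lemma}\label{lemTest}
Suppose the terminals $i$ and $j$ belong to every port of a piece. Delete them, and for each port add an edge between its other two terminals. If the result is planar, then the piece admits the type that pairs $i$ with $j$.
\end{lemma}

In this situation we say the piece \dfn{passes the test} for that type.

\begin{proof}
Draw the planar graph in a plane. Replace each added edge $kl$ by a thin disk containing two paths of length two from $k$ to $l$; their middle vertices are the hubs. Put $i$ above the plane and $j$ below it, with straight edges. (An edge $ij$ goes through an unused point of the plane.) The double cones over the thin disks show that the crosses are standard. A cycle through $i$ or $j$ meets the plane in at most two paths. An isotopy of the plane, extended by coning, straightens these and shows the cycle is unknotted.
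\end{proof}

\begin{lemma}\label{lemGlue}
Suppose $A$ and $A'$ admit $\sigma$. Then so does the piece obtained by identifying a port of $A$ with a port of $A'$, label to label.
\end{lemma}

\begin{proof}
Take the two embeddings, and remove from each the open ball of the cross on the chosen port. Glue the remaining balls $Q$ and $Q'$, matching equators and labels. The other crosses stay standard. We need only consider a cycle $K$ with edges in both $Q$ and $Q'$. Its edges in $Q$ form one or two paths.

A single path is an unknotted arc in $Q$, since closing it through the removed cross gives an unknot. Two paths form a tangle, and at least two of the slopes $0,\infty,\pm1$ close this tangle into a knot. These knots are cycles of the first embedding, hence trivial. So the double branched cover of the tangle has two Dehn fillings that give $S^3$. By Gordon and Luecke~\cite{GL} such a manifold is a solid torus, and a tangle covered by a solid torus is rational~\cite{L}. Let $a/b$ be its slope. Closing it with slope $c/d$ gives determinant $|ad-bc|$. If the paths join opposite terminals, the closures with $0$ and $\infty$ force $a/b=\pm1$. If they join the same terminals as slope $0$, the closures with $\infty,\pm1$ give $|b|=|a-b|=|a+b|=1$, so $a/b=0$. The case of $\infty$ is symmetric.

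Thus the part of $K$ in $Q$ is isotopic, rel boundary, to strands of a standard cross. Therefore $K$ has the knot type of a cycle of the second embedding, and is trivial.

This construction uses up the common port. To keep it, insert between $A$ and $A'$ the edgeless piece with three equal ports, which passes every test.
\end{proof}

In particular, adding hubs on a port never prevents a piece from admitting a type.

A \dfn{diamond} on a port is a pair of triangles on its terminals with one common edge, the \dfn{spine}. The other four edges are its \dfn{sides}, and the two terminals off the spine are its \dfn{tips}.

\begin{lemma}\label{lemFlat}
Let $A$ be a piece with two ports. Let $F$ be a graph that is not IL, obtained from $A$ by adding new edges that include a diamond on each port. The diamonds may share sides, and any two of their four triangles must meet in a vertex or an edge. Let $r\ne r'$ be ends of the first and second spine, respectively. Add a cross to $A$ on each port, and suppose that every cycle with a tip-to-tip strand in both crosses misses $r$ and $r'$ outside these two strands. Then $A$ with its crosses has a knotless embedding in which each cross is standard, with the tips opposite.
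\end{lemma}

\begin{proof}
Take a flat embedding of $F$. We use B\"ohme's lemma~\cite{Bo} in the following form: given panels with disjoint interiors, a further cycle that meets each of their boundaries in a path, a vertex, or not at all has a panel with interior disjoint from theirs. Indeed, take any panel in general position. Each circle or arc of intersection cuts off a subdisk of the new panel and a subdisk of an old one with the same boundary. Choosing the latter innermost, substituting it for the former, and pushing off reduces the intersection.

So the diamonds bound disks $D$ and $D'$, each made of two panels, with disjoint interiors. Erase the new edges and put standard crosses in thin balls along $D$ and $D'$. Let $K$ be a cycle not contained in one cross. Each strand of $K$ is isotopic to an edge of its diamond, unless it joins the tips. A tip-to-tip strand is isotopic to an arc across the disk, passing just over or under the spine. If there is no such arc, $K$ has become a cycle of $F$ (or a doubled side) and is trivial. If there are two, slide them onto the sides at $r$ and $r'$; again we get a cycle of $F$.

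Suppose there is just one, say $\epsilon$, across $D$, with tips $c,d$ and spine $ab$. The rest of $K$ is a path of $F$. If it misses $a$ or $b$, slide $\epsilon$ onto the two sides at that vertex. Otherwise we may assume it visits $c,a,b,d$ in this order. Its subpath from $c$ to $a$ either is the side $ca$ or forms with that side a cycle having a panel disjoint from the interior of $D$. So we may slide it onto $ca$, and likewise slide the last subpath onto $bd$. If $K$ contains the spine, it now has a diagram on $D$ with one crossing. If not, the path from $a$ to $b$ through $\epsilon$ slides across $D$ onto the spine, giving a cycle of $F$. In each case $K$ is trivial.
\end{proof}

We turn to forcing knots. A link \dfn{has type $ij|kl$} at a port if there are four disjoint paths, possibly trivial, from the terminals to the link, each meeting it only in its last vertex, such that those from $i,j$ end on one cycle and those from $k,l$ on the other.

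\begin{lemma}\label{lemSync}
In a knotless embedding, let $R$ and $R'$ be subgraphs with ports $T$ and $T'$. Suppose four disjoint paths join the terminals of $T$ to the equally labeled terminals of $T'$, each meeting $R$ only in its first vertex and $R'$ only in its last, and that $R\cap R'$ consists of those paths that are trivial. If $R$ has an odd link of type $\sigma$ at $T$ and $R'$ has one of type $\sigma'$ at $T'$, then $\sigma=\sigma'$.
\end{lemma}

\begin{proof}
If $\sigma\ne\sigma'$, we have four disjoint paths joining each cycle of the first link to each cycle of the second. Contracting them gives a subdivided $D_4$ that contradicts Lemma~\ref{lemD4}.
\end{proof}

Some vertices of our pieces will be designated \dfn{auxiliary}. Deleting them leaves the \dfn{core}. A \dfn{block} of type $\sigma$ is a piece that admits the two other types, and that admits $\sigma$ after any one core edge is deleted or contracted. We describe blocks of type $12|34$ and obtain the rest by permuting labels. Accordingly, an odd link is \dfn{bad} if it has type $13|24$ or $14|23$ at some port.

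When looking for links, we treat a path of length two between terminals $i$ and $j$, through an added vertex used for nothing else, as an edge $ij$. We call it a \dfn{frame edge}. Sums of cycles are taken mod~2.

\section{The Cycle Family}\label{secCycle}

An \dfn{$\{i,j\}$--path} from $u$ to $v$ is one of the following. A \dfn{short} one is a path $u,x,v$ with all three vertices joined to both terminals $i$ and $j$. A \dfn{long} one is a path $u,x,y,v$ with $x,v$ joined to $i$ and $u,y$ joined to $j$.

The five pieces $C_1,\dots,C_5$ have the single port $\{1,2,3,4\}$. Each of $C_1,C_2,C_3$ is a $\{1,2\}$--path together with a $\{3,4\}$--path having the same ends. Each of $C_4,C_5$ is a $\{1,2\}$--path together with a path $u,z,v$ and the edges $3u,3v,4z,4x$. The nonterminal vertices form a cycle. The table lists the terminals adjacent to each vertex of this cycle, starting at $u$, and the number of different labeled pieces produced by the eight relabelings that preserve $12|34$.
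$$\begin{array}{c|l|c}
C_1 & 1234,\ 12,\ 1234,\ 34 & 1\\
C_2 & 124,\ 12,\ 123,\ 4,\ 3 & 2\\
C_3 & 24,\ 1,\ 2,\ 13,\ 4,\ 3 & 2\\
C_4 & 123,\ 124,\ 123,\ 4 & 4\\
C_5 & 23,\ 14,\ 2,\ 13,\ 4 & 4
\end{array}$$

\begin{prop}\label{propCycle}
Each $C_k$ is a block of type $12|34$ and passes the tests for the other two types. With five hubs added, it has a bad link in every embedding.
\end{prop}

\begin{proof}
The neighbors of $1$ and $2$ lie on one arc of the cycle from $u$ to $v$, and those of $3$ on the other. So $C_k$ passes the tests in which $2,4$ or $1,4$ are deleted. Both $C_k-\{3,4\}+12$ and $C_k-\{1,2\}+34$ are subdivisions of $K_5$ or $K_{3,3}$, and every edge $e$ of $C_k$ is an unsubdivided edge of one of them. Hence $C_k-e$ and $C_k/e$ pass the test for $12|34$.

Use the five hubs as frame edges $13,14,23,24$ and one hub $h$, and suppose there is no bad link. Let $W$ be the cycle $(1x2h)$ or $(1xy2h)$, according to the $\{1,2\}$--path. Bad links lift from minors in which the terminals stay distinct. So, by Lemma~\ref{lemW} below, $W$ has odd linking number with any cycle that becomes $(3u4v)$ when the remaining nonterminal vertices are contracted into $3,4,u,v$.

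If there is a short $\{3,4\}$--path $u,x',v$, this applies to $(3u4v)$, $(3ux'v)$, and $(4ux'v)$. If there is a long one $u,x',y',v$, it applies to $(3x'u4y'v)$ (contract $3x',4y'$), to $(3x'y'v)$ (contract $ux',4y'$), and to $(x'u4y')$ (contract $3x',vy'$). In both cases the three cycles sum to zero, a contradiction.

In $C_4$ and $C_5$ it applies to $(3uzv)$. The path $x,4,h$ cuts $W$ into a cycle through $1,4$ and a cycle through $2,4$. One of them forms an odd link with $(3uzv)$, and the edge $2u$ or $1v$ shows that this link is bad.
\end{proof}

\begin{lemma}\label{lemW}
Embed the graph formed by a $\{1,2\}$--path, the edges $3u$, $3v$, $4u$, $4v$, $13$, $14$, $23$, $24$, and a hub $h$. If there is no bad link, then $W$ and $(3u4v)$ form an odd link.
\end{lemma}

\begin{proof}
Regard $1,h,2$ as an edge. For a short path, the graph contains $K_{3,3,1}$ with parts $\{x,3,4\}$, $\{2,u,v\}$, $\{1\}$. Up to exchanging $3,4$ and $u,v$, its other pairs of disjoint cycles are
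$$(13u)(x24v),\qquad (132h)(xu4v),\qquad (1xv)(324u).$$
For a long path, omitting $2u,3h,4h$ leaves $P_8$. Up to exchanging $3,4$, its other pairs are
$$(13ux)(y24v),\quad (13v)(xy24u),\quad (132h)(xyv4u),\quad (1xyv)(324u).$$
The pairs with two terminals on each cycle are even, or they would be bad. Next, $(132h)=(13h)+(23h)$, and both $1$ and $2$ have a neighbor on the other cycle, so both summands link it evenly. The same holds for $(324u)=(23u)+(24u)$, using the edges $4v$ and $3v$. All the listed pairs are therefore even, and Lemma~\ref{lemIL} completes the proof.
\end{proof}

\section{The Network Family}\label{secNet}

A \dfn{network} has a \dfn{front port} $\{1,2,3,q\}$ and a \dfn{back port} $\{1,2,3,p\}$, where $p$ and $q$ both carry the label $4$. It consists of a $2$--connected graph $H$ and a few edges to $1,2,3$. There are five networks.
$$\begin{array}{c|l|l}
 & H & \text{other edges}\\ \hline
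N_0 & K_{2,3} \text{ with parts } \{u,v\},\{p,q,z\} & 3z,\ 1u,\ 1v\\
N_1 & K_{2,3} \text{ with parts } \{u,v\},\{p,q,z\} & 3z,\ 1u,\ 2u\\
N_2 & K_4 \text{ on } p,q,u,v & 3u,\ 3v,\ 1u,\ 2u\\
N_3 & K_{2,3} \text{ with parts } \{p,v\},\{q,u,z\} & 3u,\ 3z,\ 1u,\ 2u\\
N_4 & K_{2,3} \text{ with parts } \{q,v\},\{p,u,z\} & 3u,\ 3z,\ 1u,\ 2u
\end{array}$$
Let $J=H-\{p,q\}$. This is a path with one or two edges. It is adjacent to each of $1,3,p,q$, and also to $2$ except in $N_0$.

\subsection{The networks are blocks}

\begin{prop}\label{propNet}
Each $N_k$ is a block of type $12|34$.
\end{prop}

\begin{proof}
For $i=1,2,3$, let $H_i$ consist of $H$, the edges of $N_k$ at $i$, and the edges $ip,iq$. The neighbors of $1$ and $2$ lie with $p$ and $q$ on one face of $H$. So $H_1$ and $H_2$ are planar, and $N_k$ passes the tests for $14|23$ and $13|24$.

The graph $H_3$ is $K_{3,3}$ for $k=0,1$, is $K_5$ for $k=2$, and is $K_{3,3}$ with the extra edge $3p$ or $3q$ for $k=3,4$. It becomes planar if we delete or contract any of its edges that belongs to $N_k$, or delete $u$ or $v$. So Lemma~\ref{lemTest} covers every contraction, and every deletion except that of an edge $e$ at $1$ or $2$.

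For such an $e$, add to $N_k-e$ the diamonds with tips $1,2$ and spines $3p,3q$, obtaining $F$. In $F-3$, one of $1,2$ has only the neighbors $p,q$, and the other has just one more, so $F-3$ is planar. Thus $F$ is not IL. A cycle with two strands from $1$ to $2$ contains nothing else, so Lemma~\ref{lemFlat} applies with $\{r,r'\}=\{p,q\}$.
\end{proof}

\begin{prop}\label{propNetLink}
Add to $N_k$ the frame edges $13,23,1p,2p,1q,2q$ and a hub on each port. Then every embedding has a bad link. For $N_0$, the hub on the back port may be replaced by a vertex $w$ joined only to $1,3,p$.
\end{prop}

\begin{proof}
Exchanging $p$ and $q$ turns $N_3$ into $N_4$, so assume $k\le3$. With the frame edges, and without $3u$, the network is $G_7$ if $k=2$ and $P_8$ otherwise. Up to the symmetries shown, its pairs of disjoint cycles are as follows.
$$\begin{array}{c|c|l|c|c}
 & \text{symmetries} & \text{(a)} & \text{(b)} & \text{(c)}\\ \hline
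N_0 & u\leftrightarrow v,\ p\leftrightarrow q & (1up)(32qvz) & (132q)(pvzu) & \\
 & & (13zu)(2pvq) & & \\ \hline
N_1 & 1\leftrightarrow 2,\ p\leftrightarrow q & (1up)(32qvz) & (132q)(pvzu) & \\
 & & (13zu)(2pvq) & & \\ \hline
N_2 & 1\leftrightarrow 2,\ p\leftrightarrow q & (31pv)(2qu) & (132q)(pvu) & (132u)(pvq)\\
 & & (31uv)(2pq) & & \\ \hline
N_3 & 1\leftrightarrow 2 & (1qp)(32uvz) & (132q)(pzvu) & (132u)(pzvq)\\
 & & (1up)(32qvz) & & \\
 & & (13zp)(2qvu) & &
\end{array}$$
One of the pairs is odd; call its second cycle $\Gamma$. In column (a) it is already bad.

In column (b), use the front hub $h$ to write $(132q)=(13h)+(23h)+(1qh)+(2qh)$. One summand links $\Gamma$ oddly. Whichever of $1,2$ it misses is joined to $\Gamma$ at $p$, and whichever of $3,q$ it misses has a neighbor on $\Gamma-p$. So this link is bad at the front port.

In column (c), write $(132u)=(13u)+(23u)$. The cycle $\Gamma$ contains $p$, and both $1$ and $2$ are joined to it at $q$. This gives a bad link at the back port.

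For $N_0$, the back hub was needed only for the pair $(132p)(qvzu)$. Write instead $(132p)=(13w)+(1pw)+(23wp)$. If the first or second summand links $(qvzu)$ oddly, the link is bad at the back port, by the edges $2q,pu$ or $2q,3z$. If the third does, it is bad at the front port, by the edge $1u$.
\end{proof}

\subsection{Closing the back port}

There are six \dfn{anchors} on a port. The first consists of three hubs, and the second of two adjacent hubs. For each terminal $i$ there is also the \dfn{anchor at $i$}: it has a path $g,y,g'$, with $y$ joined to $i$ and with $g,g'$ joined to the other three terminals.

\begin{lemma}\label{lemAnchor}
Add to an anchor all six frame edges and, for each triple of terminals, a vertex joined to that triple. Then every embedding has an odd link of some type at the port. The same is true of four hubs alone.
\end{lemma}

\begin{proof}
The first anchor with its additions contains $K_{4,4}-e$, as do four hubs, and each of its links has two terminals on each cycle. With the frame edges, the other anchors are $K_6$ and $G_7$. In these, a link either has two terminals on each cycle, or has a frame triangle $(jkl)$ as one cycle and the fourth terminal on the other. In the latter case each of $j,k,l$ has a nonterminal neighbor on the other cycle. Use the vertex joined to $j,k,l$ to write $(jkl)$ as a sum of three triangles. One of them gives the required link.
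\end{proof}

An \dfn{end} of type $12|34$ is one of the following pieces, or a relabeling of one that preserves the type:
\begin{itemize}
\item one of $C_1,\dots,C_5$;
\item one of $N_1,\dots,N_4$, with ten auxiliary hubs on the back port;
\item $N_0$, with an anchor on the back port and, for each triple of terminals of that port, ten auxiliary vertices joined to the triple.
\end{itemize}
As a piece, an end made from a network has only its front port.

\begin{prop}\label{propEnd}
Each end is a block, and passes the tests for the two types other than its own.
\end{prop}

\begin{proof}
We may assume the end comes from a network. Let $Z$ be everything added on the back port. The graph $Z-\{1,2,3\}$ is outerplanar. So the tests that keep terminal $i=1$ or $2$ give $H_i$ with a planar graph attached along the edge $ip$, and are passed. Also, $Z$ itself passes the test for every type: for the anchor at $i$ delete the pair containing $i$, and otherwise delete either pair. By Proposition~\ref{propNet} and Lemma~\ref{lemGlue}, the end admits $12|34$ after a network edge is deleted or contracted.

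Now let $Z'$ result from deleting or contracting an edge of the anchor. We claim $Z'\cup K_4$ is not IL, where $K_4$ is on $1,2,3,p$. Joining a new vertex to a triangle never makes a graph IL, since the vertex can be placed in a panel. Apart from such vertices and parallel edges, $Z'\cup K_4$ is a proper minor of $K_6$ or $G_7$, which proves the claim.

Form $F$ from $Z'\cup K_4$ by joining $z$ to $1,3,p$ and $q$ to $1,2,p$. Then $F$ is not IL either. The vertices $u,v$ of $N_0$ are a cross on $\{1,z,p,q\}$. Apply Lemma~\ref{lemFlat} to $Z'+3z$, with ports $\{1,2,3,q\}$ and $\{1,z,p,q\}$ and with spines $12$ and $1p$. A cycle with strands from $3$ to $q$ and from $q$ to $z$ must close up by the edge $3z$, so we may take $r=2$ and $r'=p$. The lemma shows that the modified end admits $12|34$.
\end{proof}

We count the labeled cores of ends of a given type. The $C_k$ give 13. Each of $N_1,\dots,N_4$ is symmetric in $1,2$ and gives 4. For $N_0$ there are six anchors and eight relabelings. Here the cycle $(puzv)$ determines the relabeling, since $3$ is adjacent to $z$, and $q$ is paired with $3$, and $1$ is the other terminal adjacent to $u$. The only other candidate for this cycle is $(pgyg')$, in the anchor at $i\in\{1,2,3\}$. It qualifies only if the terminal paired with $i$ is adjacent to $g$ but not to $J$, that is, only if $i=1$. In that case the relabeling $1\leftrightarrow3$, $2\leftrightarrow4$ is a symmetry of the core. So $N_0$ gives $5\cdot8+4=44$, and the total is
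$$13+16+44=73.$$

In $N_0$, and in an end made from it, call the labels $\{2,4\}$ (or their images under a relabeling) the \dfn{thin pair}. It has one label from each half of the type, and each of the four possible thin pairs occurs in 11 of the 44 cores.

\section{The Star and Chain Families}\label{secStar}

A \dfn{star} consists of three ends, one of each type, glued along their ports. A \dfn{chain} consists of a (relabeled) network with an end glued on each of its ports, again using each type once. If the middle network is $N_0$, we require that neither end has the same thin pair as it does. The one or two ports where we glue are the \dfn{main ports}, and we add ten auxiliary hubs on each.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
There are $73^3=389{,}017$ labeled cores of stars. For a chain, choose the middle type in 3 ways, and assign the other two types to the front and back in a fixed order. The networks $N_1,\dots,N_4$ give 16 labeled middles and $N_0$ gives 8. The thin pair of $N_0$ is a half of one of the other two types, so our requirement excludes 11 cores at one port and none at the other. This gives
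$$3\,(16\cdot73^2+8\cdot73\cdot62)=364{,}416$$
labeled cores of chains.

By Proposition~\ref{propIK} below, every star and chain has a MMIK minor. By Proposition~\ref{propDet}, that minor determines the labeled core up to the 24 permutations of the labels. So the stars give at least $\lceil 389{,}017/24\rceil=16{,}210$ MMIK graphs, and the chains at least $364{,}416/24=15{,}184$ others.
\end{proof}

For the rest of this section, $G$ is a star or a chain.

\subsection{$G$ is IK}

\begin{prop}\label{propIK}
The graph $G$ is IK.
\end{prop}

\begin{proof}
Suppose $G$ has a knotless embedding. At each main port and each back port, reserve a subgraph as in Lemma~\ref{lemAnchor}: four hubs, or the anchor with ten auxiliary vertices. Each has an odd link of some type. The two ports of a network are joined by three trivial paths and a path from $p$ to $q$ in $H$. So by Lemma~\ref{lemSync} all these links have the same type, say $12|34$.

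Consider the $C_k$ or $N_k$ of this type. Enough auxiliary vertices remain to apply Proposition~\ref{propCycle} or \ref{propNetLink}. We get a bad link at some port, in a subgraph that meets the one reserved there only in the four terminals. This contradicts Lemma~\ref{lemSync}.
\end{proof}

\subsection{The MMIK minors of $G$}

\begin{prop}\label{propCore}
Every MMIK minor $M$ of $G$ consists of the entire core, some edges between terminals of a common (main or back) port, and some auxiliary vertices with some of their edges.
\end{prop}

\begin{proof}
Let $e$ be a core edge of the block of type $\sigma$. After $e$ is deleted or contracted, all three blocks admit $\sigma$. By Lemma~\ref{lemGlue}, neither $G-e$ nor $G/e$ is IK. So only edges at auxiliary vertices are deleted or contracted in forming $M$. It remains to show that identifying two terminals $i,j$ of a port gives a graph that is not IK.

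Suppose $i,j$ lie in a main port. Split $G$ there into $G_1$ and $G_2$, each containing a block. Each $G_k$ admits the type of a block it lacks, so it is not IK even with two more hubs. One hub can be contracted to identify $i$ with $j$, and the other then serves as the new vertex of Lemma~\ref{lem3}. That lemma finishes this case.

Otherwise, in some end of type $12|34$, the vertex $p$ is identified with one of $1,2,3$. Apply the test that deletes $1$ and $2$. What remains of $H_3$ has at most five vertices and is not $K_5$. What remains of the additions on the back port is a forest joined only to $3$. So the end passes the test, and again all three blocks admit $12|34$.
\end{proof}

For example, if all three ends of a star are $N_0$ with the anchor of three hubs, then $M$ has at least 25 vertices and 63 edges.

Fix $M$. A \dfn{wing} of a main port $T$ is a component of $M-T$ with more than one vertex. Each wing is adjacent to all four terminals. In a star there are three \dfn{end wings}, one from each end. In a chain, each main port has an end wing and a \dfn{long wing}. Up to exchanging $p$ and $q$, the long wing contains the path $J$ of the middle network, the vertex $q$, and the other end wing. A \dfn{reduced end} is the subgraph of $M$ formed by the edges incident with an end wing.

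\begin{lemma}\label{lemRed}
A reduced end $E$ of type $12|34$ fails the test for that type and passes the other two. If it comes from $N_1,\dots,N_4$, it retains a hub on its back port. If it comes from $N_0$ with the anchor at $2$, then $2$ is joined to $p$ by an edge or through an auxiliary vertex.
\end{lemma}

\begin{proof}
The other two tests are inherited from the end. If $E$ admitted $12|34$, then replacing the end by $E$ in $G$ and adding hubs would give a graph that is not IK but has $M$ as a minor. So $E'=E-\{3,q\}+12$ is nonplanar.

For $1\le k\le4$, the graph $N_k-\{3,q\}$ together with the triangle $(12p)$ is planar, with that triangle as a face. Hence at least two auxiliary vertices are adjacent to all of $1,2,p$. If both had degree three, Lemma~\ref{lem3} would show that $M$ is not IK, with $G_1^+=K_{3,3}$ and $G_2^+$ a proper subgraph of $M$. So one of them is a hub.

In the last case, if $2$ were not joined to $p$ as stated, then $E'+1p$ would consist of a subdivided wheel, a subdivided $K_4$, and some paths, all attached along the edge $1p$. It would be planar.
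\end{proof}

\begin{lemma}\label{lemWing}
Let $V$ be a wing of $T$ and $s\in V$. Any two terminals of $T$ are joined by a path through $V-s$, unless $V$ is attached to $T$ by a copy of $N_0$ and they are its thin pair.
\end{lemma}

\begin{proof}
In $C_k$, the wing is a cycle on which each terminal has two neighbors.

Consider an end made from a network. If $s\in J$, then $H-s$ joins $p$ to $q$, and the anchor or the hub of Lemma~\ref{lemRed} joins $1,2,3,p$. If $s\notin J$, then $J$ joins all the terminals, except for $2$ in $N_0$. There we must join $2$ to $1$ and $3$. The anchor does so, unless $s=y$ and the anchor is at $1$, $2$, or $3$. In that case $2$ is joined to $p$, through $g$ or by Lemma~\ref{lemRed}, and we continue through $J$.

Finally, let $V$ be the long wing of $\{1,2,3,p\}$, containing the end wing $I$. If $s\in J$, use $I$ and $H-s$. If $s\notin J$, the only case left is again to join $2$ to $i\in\{1,3\}$ when the middle is $N_0$. By what we have shown, $I-s$ joins $2$ to $i$ or joins $2$ to $q$, and it does the former if $s\notin I$. From $q$ we can continue through $J$.
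\end{proof}

\subsection{$M$ determines the core}

\begin{prop}\label{propDet}
If two graphs $G$ and $G'$, each a star or a chain, have a common MMIK minor $M$, then their labeled cores differ only by a permutation of the labels.
\end{prop}

\begin{proof}
Proposition~\ref{propCore} gives two descriptions of $M$. Let $T$ be a main port in the first and $S$ a main port in the second.

We first show that $S$ does not separate two vertices of $T$. If it does, then $S$ meets every wing of $T$. Suppose some wing contains only one vertex of $S$. By Lemma~\ref{lemWing}, $T-S$ is its thin pair. Then $|S\cap T|=2$, so $T$ has just two wings, each containing one vertex of $S$, and both have the same thin pair. This was excluded in the definition of a chain.

So $T$ has two wings, each containing two vertices of $S$. Then $T$ separates two vertices of $S$, and by symmetry $S$ has two wings, each containing two vertices of $T$. But three vertices of $T=\{1,2,3,p\}$ remain connected through its long wing. If $S$ misses $J$, these are $1,3,p$. Otherwise $S$ has at most one vertex in the far end wing, and $1,2,3$ remain connected by Lemma~\ref{lemWing}. This is a contradiction.

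Next we show that the two descriptions have the same end wings. Call a connected graph \dfn{large} if it has at least three edges. Every wing is large. A long wing contains two disjoint large subgraphs, namely $H-p$ and the far end wing. An end wing does not: either it is a cycle of length at most six, or deleting its vertex $p$ leaves no large component. So if $S$ is a main port in both descriptions, it has the same end wings in both.

Suppose $S$ is not a main port in the first description. The main terminals of that description outside $S$ all lie in one component of $M-S$. This follows from the first step and, when $S$ contains the three shared terminals of a chain, from the $2$--connectivity of $H$. Therefore all but at most one of the wings of $S$ avoid these terminals. Such a wing $U$, being large, lies in an end wing $I$ of the first description, and so $U$ is not long. As $S$ is the set of neighbors of $U$ and is not the port of $I$, it meets $I$. A second such wing would then lie in $I$ as well, which is impossible. Hence $S$ has two wings, and $U$ is its end wing.

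In all cases, each end wing of the second description lies in one of the first. By symmetry the end wings coincide, and so do the main ports. Permute the labels so that they agree too. By Lemma~\ref{lemRed}, the tests determine the type of each end. In a chain, this leaves one type for the middle network. That network is formed by the edges at $J$ and the edge $pq$, if present, and $J$ is the only other component with an edge when the five main terminals are deleted.

It remains to read off the labeled core of each end from its wing $I$. The auxiliary vertices in $I$ are leaves at $p$, and there are five mutually exclusive cases.
\begin{itemize}
\item For $C_k$, the wing is a cycle, and the reduced end is the core.
\item For $N_0$, the wing has a $4$--cycle through a cut vertex $p$ whose other vertices have degrees $4,3,4$ in $M$. To get the core, delete the edges from $p$ to the main port, and the leaves of $I$ that have degree at most three in $M$.
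\item For $N_1$ and $N_3$, the wing is a $4$--cycle with leaves at $p$, and its other vertices have degrees $5,3,3$ in $M$.
\item For $N_2$, the wing is a triangle with leaves at $p$.
\item For $N_4$, the wing is a tree with two vertices that are not leaves. Of these, only $p$ is adjacent to the main port.
\end{itemize}
In the last three cases, Lemma~\ref{lemRed} identifies $q$ as the one terminal not adjacent to a leaf at $p$, which fixes the labeled core. Finally, the vertex $u$ of degree five is adjacent to $q$ in $N_1$ but not in $N_3$.
\end{proof}

\section{The $B$ Family}\label{secB}

For Theorem~\ref{thmApex} we need a block whose ports share only two terminals. The piece $B$ has ports $\{1,2,3,4\}$ and $\{1,2',3',4\}$, three further vertices $x,v,z$, and the edges
$$22',\ 33',\quad x1,\ x2',\ xv,\quad z4,\ z3',\ zv,\quad v2,\ v3.$$
It has the involution $(1,4)(2,3)(2',3')(x,z)$, which preserves each type.

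\begin{proof}[Proof of Theorem~\ref{thmApex}]
Form $G$ by gluing an end of type $13|24$ on the first port of $B$ and an end of type $14|23$ on the second, and adding ten auxiliary hubs on each port. Take both ends to be $N_0$ with the anchor of three hubs. Label them so that the vertex $q$ is the terminal $4$ in the first end and the terminal $1$ in the second.

The proof of Proposition~\ref{propIK} shows that $G$ is IK, with two changes. The ports of $B$ are joined by the edges $22'$ and $33'$. And if the common type is $12|34$, we take an unreserved hub $u$ on the second port. The cycle $(u\,2'xvz\,3')$ makes $B$ and $u$ into a copy of $C_3$ on the first port, with $1$ and $2$ exchanged, so Proposition~\ref{propCycle} gives the bad link.

By Lemma~\ref{lemB} below, $B$ is a block of type $12|34$. So the proof of Proposition~\ref{propCore} applies unchanged, and a MMIK minor $M$ of $G$ contains the core.

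In the core of either end, deleting $q$ and contracting $J$ gives $K_{4,4}-e$. For the first end this uses the terminals $1,2,3$, and for the second $2',3',4$. Thus $M$ has two disjoint IL subgraphs. Any three vertices include at most one from one of these subgraphs, and by Lemma~\ref{lemIL} their deletion leaves it nonplanar.
\end{proof}

\begin{lemma}\label{lemB}
The piece $B$ is a block of type $12|34$.
\end{lemma}

\begin{proof}
Deleting $1$ and $4$ shows that $B$ passes the test for $14|23$.

For $13|24$, draw in the plane the prism formed by the cycles $(1234)$ and $(12'3'4)$ and the edges $22'$, $33'$. Put $x$ in the face $(122')$ and $z$ in the face $(433')$. Replace the two $4$--cycles by standard crosses in their faces, and put $v$ above the plane. A cycle with a crossing in both crosses would contain paths $3',1,3$ and $2',4,2$. It would then need two disjoint paths from $\{2,2'\}$ to $\{3,3'\}$ in $B-\{1,4\}$, but all such paths use $v$. So every cycle has a diagram with at most one crossing, apart from those on one arc that passes over everything. Starting with that arc, the diagram is descending in one of the two directions, and the cycle is trivial.

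Now consider $12|34$. By symmetry we need only delete or contract $22'$, $xv$, $x1$, $x2'$, and $v2$.

For $B/xv$ and $B-22'$, form $F$ by adding the diamonds with spines $43$ and $43'$. In the first case, $F-4$ is a subdivided wheel with center $v$ and rim $(2'233')$, with the vertex $1$ inside a face. In the second, it is a subdivided wheel with center $3'$ and rim $(1xv3)$, together with the path $v,2,3$. So $F$ is not IL. A cycle with strands from $1$ to both $2$ and $2'$ must close up through the edge $22'$ or through $x$ and $v$. Hence Lemma~\ref{lemFlat} applies with $\{r,r'\}=\{3,3'\}$.

Each of $B-xv$, $B-x1$, $B-x2'$, $B/x1$, and $B/x2'$ is contained in a subdivision of $B/xv+12'$. The edge $12'$ can be glued on the second port by Lemma~\ref{lemGlue}. The piece $B/22'$ passes the test that deletes $1$ and $2$.

The piece $B-v2$ is glued along $\{1,2',3,4\}$ from the edge $22'$ and the rest. The former passes the test that deletes $3,4$, and the latter the test that deletes $1,2'$. Finally, $B/v2$ is glued along $\{1,2,3',4\}$ from two pieces. One consists of $22'$ and the edges at $x$, and passes the test that deletes $3',4$. The other passes the test that deletes $1,2$. Lemma~\ref{lemGlue} completes the proof.
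\end{proof}

\end{document}
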